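\documentclass[a4paper]{article}
\usepackage{natbib}
\usepackage[titletoc,toc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{\textbf{Sampled Fictitious Play Has Regret $\Theta(\sqrt{dT\log d})$\\ in Games of Rank $d$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sampled fictitious play, a player best responds to a random sample of her opponents' past moves. Li and Tewari showed that, with Bernoulli sampling and $N$ strategies, the expected regret after $T$ rounds is $O(N^2\sqrt{T\log\log T})$. They asked for the true rate, and whether another sampling scheme attains the minimax rate $\sqrt{T\log N}$. We prove the bound $17\sqrt{dT\log(2d)}$, where $d\le N$ is the rank of the player's payoff matrix. For large $T$ this is tight up to a constant, including the logarithm. We also find the exact order of the dependence on the sampling probability. Finally, every payoff-independent sampling scheme has worst-case regret at least $\frac14\min\{T,\sqrt{NT}\}$, and Bernoulli sampling attains this order in two-player $N\times N$ games. The upper bound rests on the growth of the entropy of the sampled payoff vector, in place of Littlewood-Offord theory.
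\end{abstract}

\section{Introduction}\label{sec:intro}

A player in a repeated game has small regret if she earns nearly as much as her best fixed strategy would have earned. Fictitious play, which best responds to the entire past, can have regret linear in time. \citet{Hannan1957} removed this defect by adding noise to the cumulative payoffs. With suitable noise, the regret after $T$ rounds with $N$ strategies has the minimax order $\sqrt{T\log N}$ \citep{Kalai2005,CBL2006}.

Sampled fictitious play randomizes in a different way, by ignoring a random part of the past. Versions of it were studied by \citet{Kaniovski1995} for $2\times2$ games, by \citet{Gilliland2006} for matching pennies, and by \citet{Lambert2005} as an optimization method. The work closest to this note is that of \citet{LiTewari}. They keep each past round with probability $1/2$ and prove Hannan consistency in every finite game, with expected regret $O(N^2\sqrt{T\log\log T})$. They also present an example, learned from Warmuth and Neu, with regret $\Omega(N)$ at the single horizon $T=2N$. We know of no later improvement of either bound.

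Li and Tewari ask for the best possible bound under Bernoulli sampling, and whether some sampling scheme achieves the minimax rate. We answer the first question up to constant factors in two senses: in terms of the rank of the payoff matrix for arbitrary games and large $T$, and in terms of $N$ for two-player $N\times N$ games. The answer to the second question is no, for all schemes that sample without looking at the payoffs.

\section{Preliminaries}\label{sec:prelim}

Fix one player in a finite game with any number of players. She has $N$ strategies, and her opponents together have $m$ pure strategy profiles. Her payoffs form a nonzero matrix in $[-1,1]^{N\times m}$. We call its rank $d$ the \emph{rank of the game}, so that $1\le d\le\min\{N,m\}$.

At time $t$ the player chooses a row $k_t$, and the opponents simultaneously choose a column $g_t\in[-1,1]^N$. The opponents may randomize and may react to all earlier moves. Write $G_t=\sum_{\tau\le t}g_\tau$ and $\Phi(x)=\max_k x_k$. The regret is
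\[
\Reg_T=\Phi(G_T)-\sum_{t=1}^T g_{t,k_t}.
\]

A \emph{sampling scheme} specifies, for each $t$, the law of a weight vector $w^{(t)}\in[0,\infty)^{t-1}$. This law may depend on $N$ and $T$, but not on the payoffs or the moves. In \emph{sampled fictitious play} the player draws $w^{(t)}$ afresh at time $t$ and chooses, uniformly at random,
\[
k_t\in\arg\max_{k}\ \sum_{\tau<t}w^{(t)}_\tau g_{\tau,k}.
\]
This covers sampling with or without replacement, sliding windows and discounting. In \emph{Bernoulli$(\alpha)$ sampling}, where $0<\alpha<1$, the weights are i.i.d., equal to $1$ with probability $\alpha$ and to $0$ otherwise. We put
\[
\gamma=2\min\{\alpha,1-\alpha\}.
\]
The main procedure of Li and Tewari has $\alpha=1/2$ and $\gamma=1$. Logarithms are natural and $\sgn 0=0$.

\section{Results and Discussion}\label{sec:discussion}

The main result is an upper bound valid for all games and all horizons.

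\begin{theorem}\label{thm:main}
Let
\[
\Gamma_T=\gamma^{-1/2}\min\Big\{17\sqrt{dT\log(2d)},\ 4\sqrt{mT}\Big\}.
\]
Against arbitrary opponents, sampled fictitious play with Bernoulli$(\alpha)$ sampling satisfies $\E\Reg_T\le\Gamma_T$. For each $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\Reg_T\le\Gamma_T+\sqrt{2T\log(1/\delta)}.
\]
\end{theorem}

It is complemented by two lower bounds, proved in Appendices~\ref{app:all} and~\ref{app:rank}.

\begin{theorem}\label{thm:all}
For every $N\ge2$ and $T\ge1$ there is a two-player $N\times N$ game in which, for every sampling scheme, some fixed sequence of opponent moves gives
\[
\E\Reg_T\ge\tfrac14\min\{T,\sqrt{NT}\}.
\]
\end{theorem}

\begin{theorem}\label{thm:rank}
For every $d\ge4$ there is a two-player game of rank at most $d$ with the following property. For every $\alpha\in(0,1)$ and all $T\ge T_0(d,\alpha)$, some fixed sequence of opponent moves gives, under Bernoulli$(\alpha)$ sampling,
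\[
\E\Reg_T\ge\tfrac1{50}\,\gamma^{-1/2}\sqrt{dT\log(2d)}.
\]
\end{theorem}

We comment on these results before turning to the proofs.

\paragraph{Rate of convergence}
For $\alpha=1/2$, Theorem~\ref{thm:main} gives $\E\Reg_T\le17\sqrt{NT\log(2N)}$ in every game. This removes the iterated logarithm from the bound of Li and Tewari and replaces $N^2$ by $\sqrt{N\log N}$. In two-player $N\times N$ games with $T\ge N$, the worst-case expected regret lies between $\frac14\sqrt{NT}$ and $4\sqrt{NT}$. In these games no sampling scheme improves on a fair coin by more than a factor of $16$.

\paragraph{Large strategy sets}
The bound $\Gamma_T$ does not involve $N$. If the strategies are paths in a network with $d$ edges, payoffs are additive over edges, and path payoffs lie in $[-1,1]$, then the rank is at most $d$. The number of paths is irrelevant, although it may be exponential in $d$.

\paragraph{Asymmetric probabilities}
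For $\alpha\ne1/2$, Li and Tewari treat only payoffs in $\{-1,0,1\}$, with a bound of order $N^2\alpha^{-3/2}(1-\alpha)^{-1/2}\sqrt T$. Theorems~\ref{thm:main} and~\ref{thm:rank} allow real payoffs and show that the true blow-up is $\gamma^{-1/2}$ at both ends. Taking $\delta=T^{-2}$ and applying the Borel-Cantelli lemma gives Hannan consistency for every $\alpha$.

\paragraph{The remaining gap}
With three or more players, $m$ can be much larger than $N$. If the regret is then measured in terms of $N$ alone, our bounds for $T\ge N$ are $\Omega(\sqrt{NT})$ and $O(\sqrt{NT\log N})$. We have not closed this gap. The games of Theorem~\ref{thm:rank} have $N$ of order $d\log d$, so they do not decide it.

\paragraph{Follow the perturbed leader}
Bernoulli sampling multiplies a whole payoff vector by a single coin. The dropout algorithm of \citet{Erven2014} uses a separate coin for each strategy and attains the minimax rate. \citet{Buzaglo2026} and \citet{Voitovych2026} attach Gaussian perturbations to past observations, assuming i.i.d.\ or smoothed contexts. Those results do not cover the procedure studied here.

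\section{Proof of the Main Result}\label{sec:proof}

The proof has three steps. The first is the usual potential argument for perturbed leaders \citep{Kalai2005,Abernethy2014}, and the third is a reduction. The new argument is in the second. Until Step 3, the sequence $g_1,\dots,g_T$ is fixed.

\subsection{Step 1: From Regret to Second Differences}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ Bernoulli$(\alpha)$ variables and put $X_t=\sum_{\tau\le t}\xi_\tau g_\tau$. The expected regret depends only on the marginal law of each $k_t$. So we may take $k_t$ to be a uniformly random maximizing coordinate of $X_{t-1}$. Define
\[
\ell_t=\Phi(X_{t-1}+g_t)-\Phi(X_{t-1})-g_{t,k_t}.
\]
Since $\xi_t$ is independent of $X_{t-1}$,
\begin{equation}\label{eq:ell}
\E\ell_t=\frac{\E\Phi(X_t)-\E\Phi(X_{t-1})}{\alpha}-\E g_{t,k_t}.
\end{equation}
Summing over $t$ gives
\begin{equation}\label{eq:identity}
\E\Reg_T=\sum_{t=1}^T\E\ell_t-\Big(\frac1\alpha\E\Phi(X_T)-\Phi(G_T)\Big).
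\end{equation}
For $g\in[-1,1]^N$, consider the second difference
\[
\Delta_g(x)=\Phi(x+g)-2\Phi(x)+\Phi(x-g)\in[0,2],
\]
and set
\[
q_t=\sup_{\theta\in\R^N}\E\,\Delta_{g_t}(\theta+X_{t-1}),\qquad Q=\sum_{t=1}^Tq_t.
\]
The supremum over shifts will let us condition on any randomness independent of $X_{t-1}$.

\begin{lemma}\label{lem:regret}
We have $\ell_t\ge0$ for all $t$, and $\E\Reg_T\le Q$.
\end{lemma}
\begin{proof}
Evaluating at the coordinate $k_t$ shows that $\Phi(X_{t-1}\pm g_t)\ge\Phi(X_{t-1})\pm g_{t,k_t}$. Hence $0\le\ell_t\le\Delta_{g_t}(X_{t-1})$. The term in parentheses in \eqref{eq:identity} is nonnegative by Jensen's inequality.
\end{proof}

\subsection{Step 2: Bounding Second Differences Using Entropy}

Throughout this step $\alpha=1/2$, and $\epsilon_t=2\xi_t-1$.

\begin{theorem}\label{thm:entropy}
If $g_1,\dots,g_T\in[-1,1]^N$ lie in a subspace $V$ of dimension $d\ge1$, then $Q\le17\sqrt{dT\log(2d)}$.
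\end{theorem}

The idea is that a large $q_t$ allows one to guess $\epsilon_t$ from $X_t$. The information that a noisy copy of $X_t$ carries about $\epsilon_t$ is an entropy increment, as in the theory of random walks on groups \citep{KV1983}, and these increments telescope. Bounding regret by information through the Cauchy-Schwarz inequality is an idea familiar from \citet{Russo2016}. A single noise level would cost a factor $\sqrt{\log T}$. We therefore lower the noise gradually, as in stochastic localization \citep{EM2022}, and bound the contribution of the fine levels by $Q$ itself.

By the theorem of \citet{John1948}, $V$ carries a Euclidean norm $|\cdot|$ with
\[
\|x\|_\infty\le|x|\le\sqrt d\,\|x\|_\infty\qquad(x\in V).
\]
Let $Z$ be a standard Brownian motion in $(V,|\cdot|)$, independent of the coins. Fix $\rho>0$, and for $j\ge0$ put
\[
\rho_j=4^{-j}\rho,\qquad Z_j=Z(\rho_j^2),\qquad Y_{t,j}=X_t+Z_j .
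\]
The differences $Y_{t,i}-Y_{t,j}$ for $i<j$ are jointly independent of the coins and $Z_j$. For a function of the coins, conditioning on $Y_{t,j}$ is thus the same as conditioning on $Y_{t,0},\dots,Y_{t,j}$. In particular,
\[
a_{t,j}=\E[\epsilon_t\mid Y_{t,j}]
\]
is a martingale in $j$. The next two lemmas are proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:info}
We have
\[
\sum_{t=1}^T\E a_{t,0}^2\le d\log\Big(1+\frac{T}{4\rho^2}\Big),
\qquad
\sum_{t=1}^T\E(a_{t,j}-a_{t,j-1})^2\le2d\log4\quad(j\ge1).
\]
\end{lemma}

\begin{lemma}\label{lem:perturb}
Let $g\in[-1,1]^N$ and $f(x)=\Phi(x)-\Phi(x-g)$. For all $x,z\in\R^N$,
\[
\big(f(x+z)-f(x)\big)^2\le2\|z\|_\infty\int_0^1\big[\Delta_g(x+sz)+\Delta_g(x+sz-g)\big]\,ds .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix shifts $\theta_1,\dots,\theta_T\in\R^N$ and let
\[
f_t(x)=\Phi(\theta_t+x)-\Phi(\theta_t+x-g_t).
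\]
Then $|f_t|\le1$, and
\begin{equation}\label{eq:corr}
\E\Delta_{g_t}(\theta_t+X_{t-1})=\E\big[f_t(X_{t-1}+g_t)-f_t(X_{t-1})\big]=2\,\E[\epsilon_tf_t(X_t)].
\end{equation}
Let $b_{t,j}=\E[f_t(X_t)\mid Y_{t,j}]$. This is also a martingale in $j$, and it is the best $L^2$ predictor of $f_t(X_t)$ from $Y_{t,j}$.

Apply Lemma~\ref{lem:perturb} with $x=\theta_t+X_t$ and $z=Z_j$. Given $\xi_t$ and $Z_j$, each second difference in the lemma is evaluated at a fixed shift of $X_{t-1}$, so its conditional expectation is at most $q_t$. Therefore
\begin{align*}
\E\big(f_t(X_t)-b_{t,j}\big)^2&\le\E\big(f_t(X_t)-f_t(Y_{t,j})\big)^2\\
&\le4q_t\,\E\|Z_j\|_\infty\le4\sqrt d\,\rho_jq_t .
\end{align*}
Thus $b_{t,j}\to f_t(X_t)$ in $L^2$. Moreover, for $j\ge1$,
\begin{equation}\label{eq:bincr}
\sum_{t=1}^T\E(b_{t,j}-b_{t,j-1})^2\le\sum_{t=1}^T\E\big(f_t(X_t)-b_{t,j-1}\big)^2\le4\sqrt d\,\rho_{j-1}Q .
\end{equation}
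By the orthogonality of martingale increments,
\begin{align*}
\E[\epsilon_tf_t(X_t)]&=\lim_{j\to\infty}\E[a_{t,j}b_{t,j}]\\
&=\E[a_{t,0}b_{t,0}]+\sum_{j\ge1}\E\big[(a_{t,j}-a_{t,j-1})(b_{t,j}-b_{t,j-1})\big].
\end{align*}
We sum over $t$ and apply the Cauchy-Schwarz inequality at each level $j$, using $|b_{t,0}|\le1$, Lemma~\ref{lem:info} and \eqref{eq:bincr}. With $A=\sqrt{dT\log(1+T/(4\rho^2))}$, we get
\[
\sum_{t=1}^T\E[\epsilon_tf_t(X_t)]\le A+\sum_{j\ge1}\sqrt{8(\log4)\,d^{3/2}\rho_{j-1}Q}\le A+\sqrt{45\,d^{3/2}\rho\,Q}.
\]
The right side does not depend on the shifts. Taking suprema in \eqref{eq:corr},
\[
Q\le2A+2\sqrt{45\,d^{3/2}\rho\,Q}\le2A+\frac Q2+90\,d^{3/2}\rho .
\]
Since $Q\le2T$ is finite, $Q\le4A+180\,d^{3/2}\rho$. Choose $\rho=\sqrt T/(60d)$. As $1+900d^2\le(2d)^{10}$,
\[
Q\le4\sqrt{10\,dT\log(2d)}+3\sqrt{dT}\le17\sqrt{dT\log(2d)}.\qedhere
\]
\end{proof}

When there are few distinct columns, an elementary binomial estimate suffices. Li and Tewari use a similar estimate for $\{-1,0,1\}$-valued payoffs.

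\begin{lemma}\label{lem:columns}
If $g_1,\dots,g_T$ take at most $m$ distinct values, then $Q\le4\sqrt{mT}$.
\end{lemma}
This lemma is also proved in Appendix~\ref{app:proofs}.

\subsection{Step 3: From Fair Coins and Fixed Sequences to the General Case}

Put $C=\min\{17\sqrt{d\log(2d)},4\sqrt m\}$. Step 2 shows that, with fair coins, every sequence of $n$ columns of the game has $Q\le C\sqrt n$.

\begin{corollary}\label{cor:alpha}
For every $\alpha\in(0,1)$ and every fixed sequence of columns, $\E\Reg_T\le C\sqrt{T/\gamma}=\Gamma_T$.
\end{corollary}
\begin{proof}
Represent the coins as $\xi_t=\zeta_t\xi_t'+(1-\zeta_t)\mathbf 1\{\alpha>1/2\}$, where the $\zeta_t$ are Bernoulli$(\gamma)$, the $\xi'_t$ are fair coins, and all are independent. Let
\[
\tilde q_t=\sup_{\theta}\E\Big[\Delta_{g_t}\Big(\theta+\sum_{\tau<t}\zeta_\tau\xi'_\tau g_\tau\Big)\ \Big|\ \zeta\Big].
\]
Given $\zeta$, the rounds with $\zeta_\tau=0$ contribute only a fixed shift to $X_{t-1}$. Hence $q_t\le\E\tilde q_t$. Since $\tilde q_t$ depends only on $\zeta_1,\dots,\zeta_{t-1}$, we also have $\E\tilde q_t=\E[\zeta_t\tilde q_t]/\gamma$.

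Now $\sum_t\zeta_t\tilde q_t$ is exactly the fair-coin quantity $Q$ for the subsequence of rounds with $\zeta_t=1$. By Lemma~\ref{lem:regret} and Jensen's inequality,
\[
\E\Reg_T\le\sum_{t=1}^Tq_t\le\frac C\gamma\,\E\Big(\sum_{t=1}^T\zeta_t\Big)^{1/2}\le C\sqrt{T/\gamma}.\qedhere
\]
\end{proof}

Adaptive opponents are handled in the standard way \citep[Lemma 4.1]{CBL2006}. The sample is drawn afresh in each round. Given the history and $g_t$, the law of $k_t$ is therefore a vector $p_t$ determined by $g_1,\dots,g_{t-1}$. Write
\[
\Reg_T=\Big(\Phi(G_T)-\sum_{t=1}^T\langle p_t,g_t\rangle\Big)+\sum_{t=1}^T\big(\langle p_t,g_t\rangle-g_{t,k_t}\big).
\]
By Corollary~\ref{cor:alpha}, the first term is at most $\Gamma_T$ for every sequence of columns, and so for the realized one. The second is a sum of martingale differences, each conditionally confined to an interval of length $2$. It has mean zero, and by the Azuma-Hoeffding inequality it exceeds $\sqrt{2T\log(1/\delta)}$ with probability at most $\delta$. This proves Theorem~\ref{thm:main}.

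\section{Conclusion}

For large $T$, the worst-case expected regret of Bernoulli sampling in games of rank $d$ has order $\sqrt{dT\log(2d)/\gamma}$. In two-player $N\times N$ games, a fair coin gives order $\min\{T,\sqrt{NT}\}$, and no sampling scheme does better. It remains open whether $O(\sqrt{NT})$ holds for every number of players. A matching upper bound for sampling with replacement would also be of interest.

\begin{thebibliography}{99}

\bibitem[Abernethy et~al.(2014)]{Abernethy2014}
J.~Abernethy, C.~Lee, A.~Sinha and A.~Tewari. Online linear optimization via smoothing. In \emph{COLT}, 2014.

\bibitem[Buzaglo and Hazan(2026)]{Buzaglo2026}
G.~Buzaglo and E.~Hazan. Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760, 2026.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{CBL2006}
N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

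\bibitem[Cover and Thomas(2006)]{Cover2006}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[El~Alaoui and Montanari(2022)]{EM2022}
A.~El~Alaoui and A.~Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Transactions on Information Theory}, 68, 2022.

\bibitem[Gilliland and Jung(2006)]{Gilliland2006}
D.~Gilliland and I.~Jung. Play against the random past for matching binary bits. \emph{Journal of Statistical Theory and Applications}, 5, 2006.

\bibitem[Hannan(1957)]{Hannan1957}
J.~Hannan. Approximation to Bayes risk in repeated play. In \emph{Contributions to the Theory of Games III}, 1957.

\bibitem[John(1948)]{John1948}
F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, 1948.

\bibitem[Kaimanovich and Vershik(1983)]{KV1983}
V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Annals of Probability}, 11, 1983.

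\bibitem[Kalai and Vempala(2005)]{Kalai2005}
A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences}, 71, 2005.

\bibitem[Kaniovski and Young(1995)]{Kaniovski1995}
Y.~M. Kaniovski and H.~P. Young. Learning dynamics in games with stochastic perturbations. \emph{Games and Economic Behavior}, 11, 1995.

\bibitem[Lambert et~al.(2005)]{Lambert2005}
T.~J. Lambert III, M.~A. Epelman and R.~L. Smith. A fictitious play approach to large-scale optimization. \emph{Operations Research}, 53, 2005.

\bibitem[Li and Tewari(2016)]{LiTewari}
Z.~Li and A.~Tewari. Sampled fictitious play is Hannan consistent. arXiv:1610.01687, 2016.

\bibitem[Russo and Van~Roy(2016)]{Russo2016}
D.~Russo and B.~Van~Roy. An information-theoretic analysis of Thompson sampling. \emph{Journal of Machine Learning Research}, 17, 2016.

\bibitem[Szarek(1976)]{Szarek1976}
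S.~J. Szarek. On the best constants in the Khinchin inequality. \emph{Studia Mathematica}, 58, 1976.

\bibitem[van Erven et~al.(2014)]{Erven2014}
T.~van Erven, W.~Kot{\l}owski and M.~K. Warmuth. Follow the leader with dropout perturbations. In \emph{COLT}, 2014.

\bibitem[Voitovych et~al.(2026)]{Voitovych2026}
S.~Voitovych, A.~Block, A.~Rakhlin and A.~Shetty. Oracle-efficient and parameter-free agnostic smoothed online learning. arXiv:2610.10499, 2026.

\end{thebibliography}

\begin{appendices}

\section{Proofs}\label{app:proofs}

Let $h$ denote differential entropy on $(V,|\cdot|)$. We use three standard facts \citep{Cover2006}. Adding an independent vector does not decrease $h$. A vector $Y$ in $V$ satisfies $h(Y)\le\frac d2\log(2\pi e\,\E|Y-\E Y|^2/d)$, with equality for isotropic Gaussians. Finally, by Pinsker's inequality, two laws on $\{-1,1\}$ with means $a$ and $a'$ have relative entropy at least $\frac12(a-a')^2$.

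\begin{proof}[Proof of Lemma~\ref{lem:info}]
Let $I_{t,j}$ be the mutual information between $\epsilon_t$ and $Y_{t,j}$. Given $\epsilon_t$, the vector $Y_{t,j}$ is a translate of $X_{t-1}+Z_j$. Hence $I_{t,j}=h(X_t+Z_j)-h(X_{t-1}+Z_j)$, and
\[
\mathcal I_j:=\sum_{t=1}^TI_{t,j}=h(X_T+Z_j)-h(Z_j).
\]
Since $\E|X_T-\E X_T|^2=\frac14\sum_t|g_t|^2\le dT/4$,
\[
\mathcal I_0\le\frac d2\log\Big(1+\frac T{4\rho^2}\Big).
\]
For $j\ge1$ we have $h(X_T+Z_j)\le h(X_T+Z_{j-1})$, so
\[
\mathcal I_j-\mathcal I_{j-1}\le h(Z_{j-1})-h(Z_j)=d\log4 .
\]
By the chain rule and the Markov property noted in Step 2, $I_{t,j}-I_{t,j-1}$ is the expected relative entropy of the law of $\epsilon_t$ given $Y_{t,j}$ with respect to its law given $Y_{t,j-1}$. Pinsker's inequality gives
\[
\E(a_{t,j}-a_{t,j-1})^2\le2(I_{t,j}-I_{t,j-1}).
\]
In the same way $\E a_{t,0}^2\le2I_{t,0}$. Summing over $t$ proves both claims.
\end{proof}

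\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
The functions $F(x)=\lambda\log\sum_ke^{x_k/\lambda}$ converge uniformly to $\Phi$ as $\lambda\downarrow0$. It is enough to prove the inequality with $F$ in place of $\Phi$. Each $F$ is smooth and convex, and its gradient is a probability vector.

Let $K(s,u)=\nabla^2F(x+sz-ug)$, a positive semidefinite matrix. With double integrals taken over $[0,1]^2$, the Cauchy-Schwarz inequality gives
\[
\big(f(x+z)-f(x)\big)^2=\Big(\iint z^\top Kg\Big)^2\le\Big(\iint z^\top Kz\Big)\Big(\iint g^\top Kg\Big).
\]
For fixed $u$,
\[
\int_0^1z^\top Kz\,ds=\big\langle z,\nabla F(x+z-ug)-\nabla F(x-ug)\big\rangle\le2\|z\|_\infty .
\]
For fixed $s$, put $y=x+sz$. By convexity,
\begin{align*}
\int_0^1g^\top Kg\,du&=\langle g,\nabla F(y)\rangle-\langle g,\nabla F(y-g)\rangle\\
&\le\big[F(y+g)-F(y)\big]-\big[F(y-g)-F(y-2g)\big].
\end{align*}
The last expression is the sum of the second differences of $F$ along $g$ at $y$ and at $y-g$.
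\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:columns}]
Suppose the column $g=g_t$ occurs exactly $n$ times before time $t$, and condition on the coins of all other rounds. Then $\theta+X_{t-1}=\theta'+Sg$, where $\theta'$ is fixed and $S$ is Binomial$(n,1/2)$. The sequence
\[
\phi(k)=\Phi(\theta'+kg)-\Phi(\theta'+(k-1)g)
\]
is nondecreasing and takes values in $[-1,1]$. Therefore
\[
\E\Delta_g(\theta'+Sg)=\sum_kP(S=k)\big(\phi(k+1)-\phi(k)\big)\le2\max_kP(S=k)\le\frac2{\sqrt{n+1}}.
\]
A column used $T'$ times thus contributes at most $4\sqrt{T'}$ to $Q$. The Cauchy-Schwarz inequality over the $m$ columns completes the proof.
\end{proof}

\section{A Counterexample for Every Sampling Scheme}\label{app:all}

The construction discards one strategy at a time, like the example of Warmuth and Neu reported by \citet{LiTewari}. Here each strategy is discarded after a long block of rounds with random signs.

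\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $n=\min\{\lfloor N/2\rfloor,T\}$. For $b\in\{1,\dots,n\}$ and $\sigma=\pm1$, define
\[
u^{b,\sigma}_k=\begin{cases}-\sigma,&k=b,\\ \sigma,&b<k\le n+1,\\ -1,&\text{otherwise,}\end{cases}
\qquad
g^{b,\sigma}_k=(1-\eta)u^{b,\sigma}_k-\frac{\eta k}N,
\]
where $\eta\in(0,1)$ will be small. The $2n\le N$ vectors $g^{b,\sigma}\in[-1,1]^N$ are the columns of the game, with repetitions added to make $N$ columns.

Split the $T$ rounds into $n$ consecutive blocks, each of length at least $\lfloor T/n\rfloor\ge T/(2n)$. In round $t$ of block $b$, the opponent plays $g^{b,\sigma_t}$. The signs are drawn in advance, independently across blocks. Within a block, their law has density $1+\sgn(\sum_t\sigma_t)$ with respect to the uniform law. This law has three properties.
\begin{enumerate}
\item[(a)] A function that is unchanged when all signs of the block are reversed has the same mean as under the uniform law.
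\item[(b)] The conditional mean $\mu_t=\E[\sigma_t\mid\sigma_\tau,\ \tau<t]$ is nonnegative, since the density is nondecreasing in each sign.
\item[(c)] In a block of length $L$, the mean of $\sum_t\sigma_t$ equals the mean of $|\sum_t\sigma_t|$ under the uniform law. This is at least $\sqrt{L/2}$ by the sharp Khinchin inequality \citep{Szarek1976}.
\end{enumerate}
By (c), strategy $n+1$ has expected total $u$-payoff at least $\frac12\sqrt{nT}$.

We claim that the player's expected $u$-payoff is at most $0$ in every round. Fix a round $t$ in block $b$, and condition on the earlier signs and on the weights $w=w^{(t)}$. Call the strategies $b+1,\dots,n+1$ \emph{good}. They have conditional mean $u$-payoff $\mu_t$, while all others have at most $-\mu_t$. Let $W=\sum w_\tau\sigma_\tau$, where the sum is over the rounds $\tau<t$ of block $b$.

If $w=0$, the player chooses uniformly, and at most $n\le N/2$ strategies are good. If $w\ne0$, note that a good strategy $k$ had the same $u$-payoffs as $b$ in all earlier blocks. Its weighted score minus that of $b$ is therefore
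\[
2(1-\eta)W-\frac{\eta(k-b)}N\sum_{\tau<t}w_\tau .
\]
So a good strategy can be chosen only when $W>0$. In both cases, (b) shows that the player's conditional mean $u$-payoff is at most $\mu_t\sgn W$. Now $\E[\mu_t\sgn W]=\E[\sigma_t\sgn W]$. For fixed $w$, property (a) lets us compute this under the uniform law, where it is $0$. The claim follows.

Averaged over the signs, the expected regret is thus at least
\[
\frac{1-\eta}2\sqrt{nT}-\eta T .
\]
We have $n\ge\min\{N/3,T\}$ and $1/(2\sqrt3)>1/4$. Hence this is at least $\frac14\min\{T,\sqrt{NT}\}$ once $\eta$ is small in terms of $N$ and $T$. Some realization of the signs achieves at least the average.
\end{proof}

\section{A Counterexample Showing the Logarithm Is Needed}\label{app:rank}

We fit order $d\log d$ two-strategy contests into rank $d$. Each contest is only mildly disturbed by the earlier ones, and with $n$ contests each costs the player order $\sqrt{T/(n\gamma)}$.

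\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $J\ge0$ be the largest integer with $4^{J+1}\le d$, and put $D=4^J$ and $n=(J+1)D$. Then $D>d/16$ and $\log(2d)<(2J+5)\log2<3.5(J+1)$, so
\begin{equation}\label{eq:n}
n>d\log(2d)/56 .
\end{equation}

\emph{The game.} Let $H$ be a $4\times4$ orthogonal matrix with entries $\pm\frac12$. For $0\le j\le J$, let $O_j=H^{\otimes j}\otimes I_4^{\otimes(J-j)}$. The entries of $O_j^\top O_{j'}$ have absolute value at most $2^{-|j-j'|}$. Order the $n$ pairs $b=(j,i)$, with $0\le j\le J$ and $1\le i\le D$, lexicographically. Write $j(b)$ and $i(b)$ for the components of $b$, and $o_b$ for column $i(b)$ of $O_{j(b)}$. Define
\[
M_{b,c}=2^{j(b)-j(c)}\langle o_b,o_c\rangle .
\]
This matrix has rank at most $D$, and $|M_{b,c}|\le1=M_{c,c}$. Since each $O_j$ is orthogonal,
\begin{equation}\label{eq:third}
\sum_{b<c}M_{b,c}^2=\sum_{j<j(c)}4^{j-j(c)}\le\frac13 .
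\end{equation}
The player has the $N=2n$ strategies $(c,\sigma)$, with $\sigma=\pm1$. The columns of the game are the vectors $\pm v_b$ and $\pm r_b$, where
\[
v_b(c,\sigma)=\sigma M_{b,c},\qquad
r_b(c,\sigma)=\tfrac12\mathbf 1\{j(c)=j(b)\}+\tfrac12\mathbf 1\{i(c)=i(b)\},
\]
together with the indicator vector $e$ of one fixed strategy $k^*$. The rank is at most $D+(J+1+D)+1\le4D\le d$. Note that $r_b$ equals $1$ at the two strategies $(b,\pm1)$ and is at most $\frac12$ elsewhere.

\emph{The sequence.} Fix $\alpha$ and let $T\to\infty$. Put
\[
B=\lceil T^{2/3}\rceil,\qquad L=\Big\lfloor\frac{T-(2n+1)B}{2n}\Big\rfloor\sim\frac T{2n}.
\]
For each $b$ in turn, the opponent plays
\begin{enumerate}
\item[(i)] $r_b$ for $B$ rounds;
\item[(ii)] the pair of columns $v_b,-v_b$, repeated $L$ times, which we call \emph{contest $b$};
\item[(iii)] $-r_b$ for $B$ rounds.
\end{enumerate}
In the remaining rounds, of which there are at least $B$, he plays $e$.

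We use the notation of Step 1. Let $\mathcal E$ be the event that $\|X_t-\alpha G_t\|_\infty\le T^{3/5}$ for all $t\le T$. By Hoeffding's inequality, $\mathcal E$ fails with probability at most $2NT\exp(-2T^{1/5})$. All payoff sums below are $O(T)$, so the failure of $\mathcal E$ contributes only $o(1)$ in total to their expectations.

From the start to the end of contest $b$, we have $G_t\in\{Br_b,\ Br_b+v_b\}$. For large $T$, on $\mathcal E$, every maximizing coordinate of $X_t$ during this period is therefore one of $(b,\pm1)$. Likewise $G_T$ is a multiple of $e$ with coefficient at least $B$, so $k^*$ maximizes $X_T$ on $\mathcal E$. Hence $\E\Phi(X_T)=\alpha\Phi(G_T)+o(1)$. By \eqref{eq:identity} and $\ell_t\ge0$,
\begin{equation}\label{eq:contests}
\E\Reg_T\ge\sum_b\ \sum_{t\in\text{contest }b}\E\ell_t-o(1).
\end{equation}

\emph{One contest.} Fix $b$, put $\beta=\alpha(1-\alpha)$, and let
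\[
W_t=\tfrac12\big(X_t(b,1)-X_t(b,-1)\big).
\]
The average of these two coordinates stays constant during contest $b$. On $\mathcal E$, the increments of $\Phi(X_t)$ in the contest are thus those of $|W_t|$. Also, whenever the maximizing coordinates of $X_{t-1}$ lie in $\{(b,\pm1)\}$, the player's payoff against $\pm v_b$, averaged over tie-breaking, is $\pm\sgn W_{t-1}$.

Consider one pair of rounds in the contest, with coins $\xi,\xi'$. Let $W$ be the value of $W_t$ just before the pair. It is a linear combination of independent differences of two coins, so its law is symmetric. The pair changes $W$ to $W+\xi-\xi'$, and raises the expected absolute value by
\[
\kappa=\beta\,\E\big[|W+1|+|W-1|-2|W|\big]=2\beta\,\E(1-|W|)_+ .
\]
By symmetry, the player's expected payoff over the pair is, up to the error from $\mathcal E$,
\begin{align*}
\E\sgn W-\E\sgn(W+\xi)&=-\alpha P(-1<W\le1)\\
&\le-\alpha\,\E(1-|W|)_+=-\frac{\kappa}{2(1-\alpha)}.
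\end{align*}
By \eqref{eq:ell}, and up to the same error, the pair contributes to \eqref{eq:contests} at least
\[
\frac\kappa\alpha+\frac{\kappa}{2(1-\alpha)}\ge\frac\kappa{2\beta}.
\]
Summing over the $L$ pairs, contest $b$ contributes at least
\[
\frac{\E|W_{\rm end}|-\E|W_{\rm start}|}{2\beta}-o(1),
\]
where $W_{\rm start}$ and $W_{\rm end}$ are the values of $W_t$ before and after the contest.

By \eqref{eq:third}, $\E W_{\rm start}^2\le2\beta L/3$. The difference $W_{\rm end}-W_{\rm start}$ is a sum of $L$ independent copies of $\xi-\xi'$. It is independent of $W_{\rm start}$, which has mean zero. Jensen's inequality and the central limit theorem, with uniform integrability from the second moment, give
\[
\E|W_{\rm end}|\ge\E|W_{\rm end}-W_{\rm start}|=\big(\sqrt{2/\pi}+o(1)\big)\sqrt{2\beta L}.
\]

\emph{All contests.} Since $\sqrt{2/\pi}-1/\sqrt3>0.22$ and $L\sim T/(2n)$, inequality \eqref{eq:contests} yields, for large $T$,
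\[
\E\Reg_T\ge0.11\sqrt{nT/\beta}.
\]
Finally $\beta\le\gamma/2$, so by \eqref{eq:n},
\[
\E\Reg_T\ge\frac{0.11}{\sqrt{28}}\sqrt{dT\log(2d)/\gamma}\ge\frac1{50}\sqrt{dT\log(2d)/\gamma}.\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
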